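# On the Zero-Bias Conductance of Tunnel-Junction Thermometers of Arbitrary Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-bias conductance of $N$ normal tunnel junctions in series serves as a thermometer. Away from the high-temperature limit it depends on the offset charges, and for arrays it is usually found by simulation. Within the orthodox theory we bound it from both sides in terms of one explicit expression built from single-junction sums. The bounds hold for any length, temperature, offset charges and junction parameters. For random offsets they coincide as $N\to\infty$ at every temperature. For identical junctions we then obtain *(a)* the thermometer function through fourth order, with a remainder uniform in $N$ and in the offsets, and *(b)* the conductance of long arrays with zero, optimal and random offsets. In the random case it decays exponentially in $\sqrt N$, so offset charges do not average out.

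## I. Introduction

Thermometry is an established use of single-electron tunneling. Pekola *et al.* [1] showed that the conductance dip of a junction array measures the temperature. Müller, Hädicke and Krech [2] studied the zero-bias conductance $G$ of a single junction in a high-impedance environment and of a symmetric double junction without offset charge. They gave approximations for high and low temperatures and joined them by fits.

For $N$ junctions of resistance $R$ and capacitance $C$, the formula in present use is [3–5]

$$NRG=1-\frac w3+\frac{w^2}{15}-\frac{4w^3}{315}+\dots,\qquad w=\frac{N-1}{N}\,\frac{\beta e^2}{2C},\tag{1}$$

with $\beta=1/k_{\rm B}T$. (The customary parameter is $2w$.) This series comes from the master equation of the double junction. At lower temperatures offset charges matter, and arrays are treated by Monte Carlo simulation [5,6]. Yurttagül, Sarsby and Geresdi [5] computed limiting curves for island offsets $0$ and $e/N$. For random offsets they found a distribution of $G$ that appears to saturate as $N$ grows. Unequal junctions are studied in [5,7].

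This paper uses the model of [5]: sequential tunneling, an ideal voltage source and negligible capacitance to ground. It extends [2] to arbitrary series arrays and replaces the fits by the two-sided bound (26). It extends [3,4] by Eq. (33), which shows how (1) must be amended to hold for all $N$. It extends [5] by the long-array laws (36)–(39), which show that the saturation cannot persist.

Several ideas are borrowed. Pinning of a collective charge coordinate is familiar from granular and Josephson arrays [8], and a threshold voltage of order $\sqrt N$ for random offsets was found at $T=0$ in [9]. Our expression has the form of the Lifson–Jackson formula [10] for diffusion in a periodic potential. The tools are the variational formula for transport coefficients [11] and conditioning on a slow variable, as in [12].

## II. Single Junction

A tunneling event of energy cost $z/\beta$ has the rate $f(z)/(\beta e^2R)$ [13], where

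$$f(z)=\frac z{e^z-1},\qquad \frac1{f(z)}=\int_0^1e^{tz}dt,\qquad f(-z)=e^zf(z).\tag{2}$$

With $n(z)=1/(1+e^z)$, the golden-rule integral $f(z)=\int n(z+\ell)[1-n(\ell)]\,d\ell$ gives

$$-f'(z)=\int n(z+\ell)\,n(\ell)[1-n(\ell)]\,d\ell .\tag{3}$$

The weight $n(1-n)$ is even and normalized. Hence $f$ is convex, and $f'+f''\le0$ because $n+n'=n^2$. Let $Y_\delta$ be Gaussian with mean $\delta$ and variance $2\delta$. Since $\partial_\delta\,{\rm E}f(z+Y_\delta)={\rm E}(f'+f'')(z+Y_\delta)$, we have

$${\rm E}f(z+Y_\delta)\le f(z).\tag{4}$$

Put $u=\beta e^2/2C$. The normalized conductance of the high-impedance junction of [2] is

$$g(u)={\rm E}f(Y_u)=1-\frac u3+\frac{u^2}{15}-\frac{4u^3}{315}+\frac{u^4}{315}+O(u^5),\tag{5}$$

where the $k$-th coefficient is $(\partial+\partial^2)^kf(0)/k!$.

The building block of an array is a different system: a junction to which a fixed charge $es$ has been supplied. Its state is $x\in\mathbb Z+q$, the number of tunneled electrons plus an offset. In equilibrium

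$$P(x)=\frac{e^{-u(x-s)^2}}{\theta(s)},\qquad\theta(s)=\sum_xe^{-u(x-s)^2}.\tag{6}$$

We write ${\rm E}_s$ and $\|\cdot\|$ for the mean and the $L^2$ norm under $P$. Further, $v=2u(x-s)$ and $\nabla\varphi(x)=\varphi(x+1)-\varphi(x)$. The generator of the master equation and its quadratic form are

$$L\varphi=f(u+v)\nabla\varphi(x)-f(u-v)\nabla\varphi(x-1),\qquad d(\varphi)=-{\rm E}_s[\varphi L\varphi]=\sum_xc\,(\nabla\varphi)^2,\tag{7}$$

with $c(x)=P(x)f(u+v)$. Using $\partial_sP=(v-{\rm E}_sv)P$, define

$$J(x)=\sum_{y>x}\partial_sP(y)={\rm Cov}(1_{>x},v),\qquad\zeta(s)=\sum_x\frac{J(x)^2}{c(x)},\qquad r(u)=\int_0^1\zeta\,ds .\tag{8}$$

The function $\zeta$ is the friction coefficient for a slow change of $s$. Thus $Rr$ is the linear resistance of a current-biased junction, a system studied by Averin [14]. We need several estimates for it. All functions below grow at most polynomially in $x$, so sums may be differentiated and summed by parts.

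Let $b(v)=f(u-v)-f(u+v)$. By (3), $b'$ is an average of

$$n(u+z)+n(u-z)=1-\frac{\sinh u}{\cosh u+\cosh z}.$$

Therefore

$$\gamma\le b'\le1,\qquad\gamma=\frac2{1+e^u}.\tag{9}$$

Detailed balance gives $c(x-1)-c(x)=Pb$, so $c(x)={\rm Cov}(1_{>x},b)$. Nondecreasing functions have nonnegative covariance. Applying this to $b-\gamma v$ and $v-b$ gives $\gamma J\le c\le J$.

By (2), $c(x)\le\sqrt{P(x)P(x+1)}$, so $\sum c\le1$. By convexity, $\sum c=\frac12{\rm E}_s[f(u+v)+f(u-v)]\ge f(u)\ge\gamma$. With $\tau=J/c$ and $\chi=\sum J=1+(\ln\theta)''/2u$ we conclude that

$$1\le\tau\le\gamma^{-1},\qquad\gamma\le\chi\le\gamma^{-1},\qquad\gamma\le\zeta\le\gamma^{-2}.\tag{10}$$

The Cauchy–Schwarz inequality yields a variance bound of Chernoff's type [15]:

$${\rm Var}\,\varphi\le\sum_{y'<y}P(y)P(y')(y-y')\sum_{y'\le x<y}(\nabla\varphi)^2=\frac1{2u}\sum_xJ(\nabla\varphi)^2\le\frac{d(\varphi)}{2u\gamma}.\tag{11}$$

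Define $\psi$ by $\nabla\psi=\tau$ and ${\rm E}_s\psi=0$. Then $-L\psi=v-{\rm E}_sv$ and $d(\psi)=\zeta$. Also ${\rm E}_s\partial_s\psi=-\sum J\tau=-\zeta$, so $\omega=\zeta+\partial_s\psi$ has mean zero. Differentiating the equation for $\psi$ gives

$$-L\omega=-2u\,[f'(u+v)\tau(x)+f'(u-v)\tau(x-1)]+{\rm const}.$$

The first term on the right lies in $[2u\gamma,2u/\gamma]$, so its standard deviation is at most $u(\gamma^{-1}-\gamma)$. By (11), $2u\gamma\|\omega\|^2\le d(\omega)\le u(\gamma^{-1}-\gamma)\|\omega\|$. Since $1-\gamma^2\le u$,

$$\|\omega\|\le\frac u{2\gamma^2},\qquad\|\psi\|^2\le\frac\zeta{2u\gamma}.\tag{12}$$

Next we interpolate between the charge states. For $y=x+t$ with $0\le t\le1$, and $\Delta=u+v(x)$, set

$$p(y)=P(x)e^{-t\Delta},\qquad\psi(y)=\psi(x)+\lambda\tau(x),\qquad\lambda=\frac{e^{t\Delta}-1}{e^\Delta-1}.\tag{13}$$

Then $p\,\partial_y\psi=J$ and $\int p\,(\partial_y\psi)^2dy=\zeta$. Integration over one interval gives

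$$\int_0^1p\,(1-\lambda)\,dt=P(x)\,l(\Delta),\qquad\int_0^1p\,\lambda\,dt=P(x+1)[1-l(\Delta)],$$

where $l(\Delta)=[1-f(\Delta)]/\Delta$ is decreasing because $f$ is convex. The site $x$ thus receives the total weight $P(x)[1+l(v+u)-l(v-u)]\le P(x)$. For every lattice function $\varphi$ it follows that

$$\int p\,[(1-\lambda)\varphi(x)+\lambda\varphi(x+1)]^2dy\le\|\varphi\|^2,\qquad\text{in particular}\quad\int p\,dy\le1.\tag{14}$$

For a real number $k$ let $\eta(y)=\zeta+\partial_s\psi(y)+k\psi(y)$. On the lattice this is $\omega+k\psi$, which has mean zero. Between sites it differs from the interpolant in (14) by $\tau\,\partial_s\lambda=-2u\tau\,\partial_\Delta\lambda$. Now $\partial_\Delta\lambda$ is the covariance of $1_{t'\le t}$ and $t'$ under the density $\propto e^{t'\Delta}$ on $[0,1]$, so its modulus is at most $1/4$. With (10) and (12) this gives

$$\max\Big\{\|\eta\|^2,\int p\,\eta^2dy\Big\}\le\zeta\Big(\frac u{\gamma^{5/2}}+\frac{|k|}{\sqrt{2u\gamma}}\Big)^2.\tag{15}$$

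Finally we evaluate $r$ for $u\gg1$. Take $q=0$ and write $r=\int_{-\infty}^\infty J(0)\tau(0)\,ds$. For $s<0$ we have $J(0)\le{\rm const}\cdot u(1+|s|)P(1)$ and $c(0)\ge u(1+2|s|)P(1)$, so $\tau(0)$ is bounded. By symmetry the same holds for $s>1$. As $\int J(0)\,ds=1$, these ranges contribute $O(1)$. For $0\le s\le1$ only the states $0$ and $1$ count, up to a relative error $O(e^{-u})$. The substitution $z=u(\frac12-s)$ then gives

$$r(u)=\frac u2\int_{-\infty}^\infty\frac{\sinh z}{z\cosh^3z}\,dz+O(1),\tag{16}$$

that is, $r\approx0.853\,u$.

## III. Junction Array

Consider $N\ge2$ junctions with parameters $R_j$ and $u_j=\beta e^2/2C_j$. Let $U=\sum u_j$ and $\kappa_j=u_j/U$. A state is a vector $x$ with $x_j\in\mathbb Z+q_j$, and the island offset charges are $e(q_{j+1}-q_j)$. Vectors that differ by a multiple of $\mathbf 1=(1,\dots,1)$ describe the same state. With $\bar x=\sum\kappa_jx_j$, the charging energy in units of $k_{\rm B}T$ is $\varepsilon(x)=\sum u_j(x_j-\bar x)^2$. It satisfies

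$$\sum_ju_j(x_j-s)^2=\varepsilon(x)+U(s-\bar x)^2.\tag{17}$$

The step $x\to x+\mathbf e_j$ costs $\Delta_j=u_j(1-\kappa_j)+2u_j(x_j-\bar x)$, and a bias $V$ lowers this cost by $\kappa_j\beta eV$ [13]. Brackets denote the average with the equilibrium occupation $\sigma\propto e^{-\varepsilon}$.

To first order in $V$, write the stationary occupation as $\sigma(1-\beta eV\varphi)$. By (2), the step carries the current $V\sigma f(\Delta_j)\nabla_jh/R_j$, where $h=\bar x+\varphi$. Stationarity is then the Euler equation of the form $D$ below, and the total current is $\sum\kappa_jI_j=VD(h)$. Hence

$$G=\min_hD(h),\qquad D(h)=\sum_j\frac{\langle f(\Delta_j)(\nabla_jh)^2\rangle}{R_j},\qquad h(x+\mathbf 1)=h(x)+1.\tag{18}$$

We shall compare $1/G$ with the resistance

$$R_*=ZA,\qquad Z=\int_0^1e^{-W}ds,\qquad A=\int_0^1\rho\,e^{W}ds,\tag{19}$$

where

$$W(s)=-\sum_j\ln\theta_j(s),\qquad\rho(s)=\sum_jR_j\zeta_j(s).$$

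An index $j$ marks the quantities of Sec. II for junction $j$, and ${\rm E}_s$ now refers to $\prod_jP_j$.

Let $\xi$ be Gaussian with mean zero and variance $1/2U$. If $Y(x+\mathbf 1,s+1)=Y(x,s)$, then (17) gives

$$\big\langle{\rm E}\,Y(x,\bar x+\xi)\big\rangle=\frac1Z\int_0^1e^{-W}\,{\rm E}_sY\,ds .\tag{20}$$

Indeed, the sum over shifts by $\mathbf 1$ on the right extends the $s$ integral to the real line. At fixed $s$ the junctions are therefore independent.

*Lower bound on $G$.* Put

$$D_s(h)=\sum_jR_j^{-1}\,{\rm E}_s\big[f\big(u_j+2u_j(x_j-s)\big)(\nabla_jh)^2\big].$$

At $s=\bar x+\xi$ the argument of $f$ is $\Delta_j+\kappa_ju_j-2u_j\xi$. This is distributed as $\Delta_j+Y_\delta$ with $\delta=\kappa_ju_j$. So (4) and (20) give

$$\int_0^1e^{-W}D_s(h)\,ds\le Z\,D(h).\tag{21}$$

Summation by parts gives $\partial_s{\rm E}_sh=\sum_j\sum_xJ_j\nabla_jh\prod_{i\ne j}P_i$. The square of this is at most $\rho D_s(h)$ by Cauchy–Schwarz. A second application of that inequality yields

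$$\Big(\int_0^1|\partial_s{\rm E}_sh|\,ds\Big)^2\le A\int_0^1e^{-W}D_s(h)\,ds\le R_*D(h).\tag{22}$$

It suffices to take $\varphi$ bounded here, since truncating $\varphi$ changes $D(h)$ arbitrarily little. For $h$ as in (18), ${\rm E}_sh$ increases by one over a period. Hence $GR_*\ge1$.

*Upper bound on $G$.* We use the trial function

$$h(y)=\frac{{\rm E}\,F(y,\bar y+\xi)}A,\qquad F(y,s)=\int_0^s\rho\,e^Wds'+e^{W(s)}\sum_iR_i\psi_i(y_i;s).\tag{23}$$

It obeys $h(y+\mathbf 1)=h(y)+1$. Moreover $\partial_sF=e^W\sum_iR_i\eta_i$, where $\eta_i$ is the function in (15) with $k=W'(s)$.

Along an edge $y=x+t\mathbf e_j$ we have $\partial_th={\rm E}(\partial_j+\kappa_j\partial_s)F/A$. By (2), Cauchy–Schwarz and Jensen's inequality,

$$f(\Delta_j)(\nabla_jh)^2\le\int_0^1e^{-t\Delta_j}(\partial_th)^2dt\le\frac1{A^2}\int_0^1e^{-t\Delta_j}\,{\rm E}\big[\big((\partial_j+\kappa_j\partial_s)F\big)^2\big]dt.\tag{24}$$

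We also have $\varepsilon(x)+t\Delta_j=\varepsilon(y)+u_j(1-\kappa_j)t(1-t)$, while $\theta_jp_j=\exp[-u_j(y_j-s)^2-u_jt(1-t)]$. The step leading to (20) can thus be repeated on the edges. It replaces $P_j$ by $p_j$ and costs at most a factor $e^{\kappa_ju_j/4}$. The $\eta_i$ with $i\ne j$ are independent with mean zero, and $\int p_j\le1$. Therefore

$$GZA^2\le\int_0^1ds\,e^W\sum_je^{\kappa_ju_j/4}\Big[R_j\int p_j(\partial_y\psi_j+\kappa_j\eta_j)^2dy+\frac{\kappa_j^2}{R_j}\sum_{i\ne j}R_i^2\|\eta_i\|^2\Big].\tag{25}$$

Let $u=\max u_j$, $u_-=\min u_j$ and $\gamma=2/(1+e^u)$, and put

$$\mu=\frac{\max R_j}{\min R_j}\,\max\kappa_j,\qquad m(s)=\frac u{\gamma^{5/2}}+\frac{|W'(s)|}{\sqrt{2u_-\gamma}} .$$

By (15), the sum in (25) is at most $e^{\mu u/4}\rho\,(1+2\mu m+\mu m^2)$. Integration by parts gives $\int e^WW'^2=-\int e^WW''$, and (10) gives $\max\rho/\min\rho\le\gamma^{-3}$. So the mean of $W'^2$ with the weight $\rho e^W/A$ is at most $\gamma^{-3}\max|W''|$. Combining both bounds, we arrive at the main result:

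$$\boxed{\;1\le GR_*\le e^{\mu u/4}\big[1+\mu M(2+M)\big],\qquad M=\frac u{\gamma^{5/2}}+\frac1{\gamma^2}\sqrt{\frac{\max|W''|}{2u_-}}\;}\tag{26}$$

It holds for all $N\ge2$, $T>0$, $q_j$, $R_j$ and $C_j$.

For identical junctions $\mu=1/N$. More generally, if the $R_j$ and $u_j$ stay in fixed positive ranges, then

$$GR_*=1+O\big((1+\max|W''|)/N\big).$$

Since $W''=\sum2u_j(1-\chi_j)$, the product $GR_*$ is bounded uniformly in $N$ and the offsets, even when $G$ is exponentially small. It tends to one whenever $\max|W''|=o(N)$.

## IV. High Temperatures

From now on the junctions are identical, and

$$\Lambda=\int_0^1e^{-W}ds\int_0^1e^{W}ds\ \ge1 .$$

In this section $u\le1$. All $O$-constants are independent of $N$, $s$ and the offsets, and $O(u^\infty)$ means smaller than every power of $u$. By Poisson summation, a single-junction average of a smooth function of $v$ with polynomially bounded derivatives equals the centered Gaussian average of variance $2u$, up to $O(u^\infty)$. In particular $\chi=1+O(u^\infty)$, $\sum c=g(u)+O(u^\infty)$ and $W''=N\,O(u^\infty)$.

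Let $b_1=b'(0)=1+O(u)$ and $\bar f=\frac12[f(u+v)+f(u-v)]$. The function $f(z)+z/2=1+z^2/12-z^4/720+\dots$ is even and has bounded derivatives. Hence

$$b=b_1v+\frac{uv^3}{90}+O(u^3|v|^3+u|v|^5),\qquad\bar f=1+O(u+v^2).\tag{27}$$

On cubic polynomials in $x$ the generator acts exactly as

$$L=-b\,(\partial_x+\partial_x^3/6)+\bar f\,\partial_x^2 .\tag{28}$$

*Long arrays, $N\ge u^{-4}$.* Here (26) gives $GR_*=1+O(u^5)$, so only $\zeta$ is needed. Take $\psi_0=(x-v^3/540)/(b_1+2u^2/45)$. By (27) and (28), $\|L(\psi-\psi_0)\|=O(u^{7/2})$, and (11) gives $d(\psi-\psi_0)=O(u^6)$. Furthermore,

$$\nabla\psi_0={\rm const}-[1+O(u)]\,\frac{u(u+v)^2}{90}.$$

With the weights $c/\sum c$, the variance of $\tau$ is therefore $(u/90)^2\,8u^2+O(u^5)$, and its mean is $\chi/\sum c$. From $\zeta=\sum c\tau^2$ we obtain

$$\frac1{\zeta(s)}=g(u)-\frac{2u^4}{2025}+O(u^5).\tag{29}$$

By (19), $\Lambda NRG$ has the same expansion.

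*Short arrays, $N\le u^{-4}$.* Set $R=1$. Here $\Lambda=1+O(u^\infty)$ and $R_*=O(N)$. Let $\varphi$ be a function of the state. By (20), its variance is the mean variance at fixed $s$ plus the variance of ${\rm E}_s\varphi$. The first part is bounded by (11), applied to each independent junction, and by (21). The second is bounded by (22), whose derivation applies to $\varphi$ as well. Thus

$${\rm Var}\,\varphi\le\Big(\frac1{2u\gamma}+R_*\Big)D(\varphi)=O(u^{-4})\,D(\varphi).\tag{30}$$

Put $v_j=2u(x_j-\bar x)$ and $m_2=N^{-1}\sum v_j^2$. Then $\sum v_j=0$ and $\Delta_j=w+v_j$, with $w$ as in (1). On each line $x+\mathbb Z\mathbf e_j$, the conditional distribution and the rates of junction $j$ are those of Sec. II with $(u,v)$ replaced by $(w,v_j)$. We take $b$, $b_1$ and $\bar f$ at $w$ accordingly. On such a line $m_2-v_j^2/(N-1)$ is constant.

Poisson summation along the lines gives $\langle v_jY\rangle=\langle\partial_jY\rangle+O(u^\infty)$ for each monomial $Y$ in the $v_i$. So, up to $O(u^\infty)$, moments obey Wick's rule with covariance $2u(\delta_{ij}-1/N)$.

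Insert $h=\bar x-\varphi/N$ in (18). The minimizer solves $-L\varphi=\sum_jb(v_j)$, where $L$ is now the generator of the array, and

$$NG=g(w)-D(\varphi)/N+O(u^\infty).\tag{31}$$

We approximate it by $\varphi_0=(w/540u)\sum v_i^3$. Its derivatives are

$$\partial_j\varphi_0=\frac w{90}(v_j^2-m_2),\qquad\partial_j^2\varphi_0=k_2v_j,\qquad\partial_j^3\varphi_0=6k_3,$$

with constants $k_2=O(u^2)$ and $k_3=O(u^3)$. From (28) and $\sum v_j=0$ we find $-L(\varphi-\varphi_0)=\sum_jQ_j$, where

$$Q_j=\Big(1+\frac{wm_2}{90}-k_3\Big)\big[b(v_j)-b_1v_j\big]-\frac w{90}v_j^2\,b(v_j)+k_2\big[\bar f(v_j)-1\big]v_j .\tag{32}$$

By (27) the leading cubic terms cancel, so $\langle Q_j^2\rangle=O(u^7)$. On each line in direction $j$, $Q_j$ is an odd function of $v_j$. Its line average is therefore $O(u^\infty)$ in $L^2$.

Let $\varphi_1$ be $\varphi-\varphi_0$ minus its mean. Apply (11) to the covariance of $\varphi_1$ and $Q_j$ on each line, and (30) to the product of their line averages. Summing over $j$ gives

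$$D(\varphi_1)=\sum_j\langle\varphi_1Q_j\rangle\le O(u^3)\sqrt{ND(\varphi_1)} .$$

Hence $\sqrt{D(\varphi)/N}=\sqrt{D(\varphi_0)/N}+O(u^3)$.

Wick's rule gives $\langle(v_j^2-m_2)^2\rangle=8\nu w^2+O(u^\infty)$, with $\nu=(N-2)/(N-1)$. In $D(\varphi_0)$ the corrections of relative order $u^{1/2}$ are odd in $v_j$ and drop out. Therefore $D(\varphi)/N=2\nu w^4/2025+O(u^5)$.

*Both cases together.* For $N\ge u^{-4}$ we have $w=u+O(u^5)$ and $\nu=1+O(u^4)$. The two cases thus combine into one formula, valid uniformly for all $N\ge2$ and all offsets:

$$\boxed{\;\Lambda NRG=1-\frac w3+\frac{w^2}{15}-\frac{4w^3}{315}+\Big(\frac1{315}-\frac2{2025}\,\frac{N-2}{N-1}\Big)w^4+O(w^5)\;}\tag{33}$$

So (1) holds for every array once the factor $\Lambda$ is included. The double-junction series fails for $N\ge3$ at exactly the next order. With $y=3(1-\Lambda NRG)$, inversion gives the thermometer function

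$$w=y+\frac{y^2}5+\frac{22y^3}{525}+\Big(\frac2{175}-\frac{2\nu}{675}\Big)y^4+O(y^5)\qquad(w\to0).\tag{34}$$

The next section shows when $\Lambda$ may be replaced by one.

## V. Offset Charges

Let $\vartheta$ be the function $\theta$ for $q=0$, so that $\theta_j(s)=\vartheta(s-q_j)$. Poisson summation and Jacobi's product formula give

$$\vartheta(s)\propto\prod_{i\ {\rm odd}}\big(1+2e^{-i\pi^2/u}\cos2\pi s+e^{-2i\pi^2/u}\big),$$

where the product runs over the positive odd integers. Expanding the logarithm yields

$$W={\rm const}-\sum_{k\ge1}a_k\,{\rm Re}\big(S_ke^{-2\pi{\rm i}ks}\big),\qquad a_k=\frac{(-1)^{k+1}}{k\sinh(k\pi^2/u)},\qquad S_k=\sum_je^{2\pi{\rm i}kq_j}.\tag{35}$$

If $W$ is normalized to mean zero, both integrals $\int e^{\pm W}$ lie between $1$ and $\Lambda$. Hence $\int|W|\le2\Lambda$ and $|a_kS_k|\le4\Lambda$. We first let $N\to\infty$ at an arbitrary fixed temperature.

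*Zero offsets.* By the product formula, $\vartheta$ has one maximum, at $0$, and one minimum, at $\frac12$. Both are nondegenerate. Laplace's method, (10) and (26) give

$$RG\asymp e^{-N\alpha},\qquad\alpha=\ln\frac{\vartheta(0)}{\vartheta(1/2)}=\sum_{k\ {\rm odd}}\frac2{k\sinh(k\pi^2/u)} .\tag{36}$$

Here $\asymp$ means that the ratio stays between positive constants independent of $N$. By Hölder's inequality, equal $q_j$ maximize both factors of $\Lambda$. No other offsets can therefore lower $G$ by more than a factor independent of $N$.

*Optimal offsets.* For island offsets $e/N$ we have $q_j=j/N$, and $S_k=0$ unless $N$ divides $k$. Then $W'$ and $W''$ are exponentially small in $N$, and $\rho/NR$ is a Riemann sum for $r$. So (26) gives $NRG=1/r+O(1/N)$.

Conversely, take any sequence of offsets for which $NRG$ stays away from zero. By (10) and (26), $\Lambda$ is bounded, so $S_k/N\to0$ for each $k$. Then $\max|W''|/N\to0$ by (35). Approximating $\zeta$ by trigonometric polynomials shows that $\rho/NR\to r$ uniformly. Since $R_*\ge\min\rho$, we get $\limsup NRG\le1/r$. Hence

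$$\lim_{N\to\infty}\ \sup_q\,NRG=\frac1{r(u)} .\tag{37}$$

This proves that the offsets $e/N$ proposed in [5] are asymptotically optimal, and it identifies the limiting curve. By (16), that curve is linear in $T$ at low temperatures.

*Random offsets.* Let the island offsets be independent and uniform modulo $e$. A common shift of the $q_j$ is immaterial, so they may be taken independent and uniform modulo one. Then $|S_k|^2$ has mean $N$, and $\max|W''|$ has mean $O(\sqrt N)$. The latter also holds for unequal junctions with parameters in fixed ranges, so $GR_*\to1$ in probability for those as well.

The periodic function $\rho/NR-r$ has zero average over $s$. It is bounded by the $L^2$ norm of its derivative, whose square has mean $N^{-1}\int\zeta'^2ds$. Thus, in probability,

$$NRG=\frac{1+O(N^{-1/2})}{r(u)\,\Lambda}.\tag{38}$$

Next, $\ln\Lambda=\max W-\min W+O\big(\ln(2+\max|W'|)\big)$. By the central limit theorem, any finite set of the $S_k/\sqrt N$ tends to independent standard complex Gaussians $\xi_k$. The tail of (35) is controlled by $\sum|a_k|<\infty$. So, in distribution,

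$$-\frac{\ln(NRG)}{\sqrt N}\ \longrightarrow\ \max_sX-\min_sX,\qquad X(s)=\sum_{k\ge1}a_k\,{\rm Re}\big(\xi_ke^{-2\pi{\rm i}ks}\big).\tag{39}$$

The limit is random and almost surely positive.

*Onset of the offset dependence.* Keeping the first harmonic of (35) gives, for all offsets,

$$\Big|\ln\Lambda-2\ln I_0\Big(\frac{|S_1|}{\sinh(\pi^2/u)}\Big)\Big|\le2\sum_{k\ge2}|a_kS_k|,\tag{40}$$

where $I_0$ is the modified Bessel function. Now let $N\to\infty$ and $u\to0$ together, and use (33).

- For zero offsets and $Na_1\to z$, we obtain $NRG\to I_0(z)^{-2}$.
- For random offsets and $\sqrt N a_1\to z$, we obtain $NRG\to I_0(z|\xi_1|)^{-2}$ in distribution.

If $z=\infty$ the limit is zero, because $|a_1S_1|\le4\Lambda$. To leading order in $\ln N$, the offset-independent regime therefore ends at

$$k_{\rm B}T=\frac{e^2}{2C}\,\frac{\ln N}{\pi^2}\quad\text{(zero offsets)},\qquad k_{\rm B}T=\frac{e^2}{2C}\,\frac{\ln N}{2\pi^2}\quad\text{(random offsets)}.\tag{41}$$

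## VI. Discussion

The master equation of the array lives on an $(N-1)$-dimensional lattice. Equation (26) reduces its linear response, with a controlled error, to two integrals over the charge supplied by the source. Each junction contributes a friction $R_j\zeta_j$ and a periodic free energy $-\ln\theta_j$ to the motion of this charge.

The two contributions react differently to random offsets. The relative fluctuation of the friction falls as $N^{-1/2}$, which is consistent with the narrowing of the conductance distribution seen in [5]. The free-energy barrier grows as $N^{1/2}$ and eventually dominates. Adding junctions in series therefore cannot remove the offset error, although by (41) the lowest usable temperature rises only logarithmically with $N$.

The explicit constants in (26) are generous and grow exponentially with $u$. For a few tens of junctions at $u\gg1$ the bracket is wide, and (25), which also contains only single-junction quantities, is the sharper upper bound. For zero offsets, (36) fixes the exponent and the power of $N$ but not the constant prefactor. The limit (37) is taken at fixed $T$. If $T\to0$ first, the offsets $e/N$ give $NRG\to1/N$ [5].

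All results concern linear response in the orthodox theory. Co-tunneling, considered in [2], and electron heating are left out. A capacitance $C_0$ to ground screens the interaction beyond about $\sqrt{C/C_0}$ junctions [9], so the long-array laws describe devices shorter than this length. Longer devices and the width of the dip at finite bias remain to be treated.
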